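\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EX}{\mathbf{E}_{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Functional Inequalities without Poissonization]{Testing Functional Inequalities without Poissonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the central limit theorem of Lee, Song, and Whang for one-sided $L_p$-type functionals of kernel estimators $(1\le p<\infty)$. Given the covariates, the estimator is independent over regions more than one bandwidth apart, so Lyapunov's theorem applies after blocking. A one-dimensional calculation shows that the conditional mean of the statistic is within $O_P(n^{-1/2}h^{-d})$ of the required centering. No Poissonization, multivariate Berry--Esseen bound, or limit theorem for dependent variables is used. We also show that a boundedness condition, used without being listed in the original paper, cannot be dropped.

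\medskip
\noindent\textsc{Key words.} Conditional moment inequalities, kernel estimation, $L_p$ norm, conditioning on the design, Stein's equation.

\medskip
\noindent\textsc{AMS Subject Classification.} 62G10, 62G20, 60F05.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_i,X_i)$, $i=1,2,\ldots$, be i.i.d.\ random vectors in $\R^J\times\R^d$, of which the first $n$ are observed. Assume that $X_i$ has a density $f$, and put $m_j(x)\equiv\E[Y_{ji}|X_i=x]$ for $j\in\cJ\equiv\{1,\ldots,J\}$. Given a domain $\cX\subset\R^d$, consider the hypothesis
\[
H_0:\ m_j\le0\text{ on }\cX\text{ for every }j\in\cJ .
\]
In a randomized experiment, for instance, $H_0$ can say that a treatment is of no average benefit at any value of the covariates.

Lee, Song, and Whang (2013; LSW hereafter) test $H_0$ by integrating the $p$-th power of the positive part of a kernel estimator. Their main result, Theorem 1, says that the standardized integral is asymptotically standard normal in the least favorable case, where every $m_j$ vanishes. It holds for all $p\ge1$, $d$ and $J$, with no smoothness conditions and with weights that may be unbounded. Its proof takes ten lemmas. The sample size is made Poisson in order to create spatial independence, and a de-Poissonization theorem then leads back to the actual sample.

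This paper proves the theorem using independence that the actual sample already has. Given the $X_i$'s, the $Y_i$'s are independent, and in the least favorable case they are also centered. This simplifies the proof in three ways. First, the sample size stays fixed, and normality follows from Lyapunov's theorem. Second, a rate of normal approximation is needed only once, for a scalar sum, and we derive it directly. The covariances require no rate, so singular covariance matrices cause no difficulty. Third, we integrate over the whole domain from the start, without passing to subsets on which the weights and variances are continuous. The argument also shows that the limit law holds conditionally on the covariates.

Section 2 reviews earlier work, Section 3 states the theorem, and Section 4 proves it.

\section{Related Literature}

Central limit theorems for $L_p$-norms of kernel density estimators go back to Cs\"org\H{o} and Horv\'ath (1988). Poissonization was brought to the problem by Horv\'ath (1991), and developed by Beirlant and Mason (1995) and Gin\'e, Mason, and Zaitsev (2003). The proof of LSW follows the last of these papers. It relies on the multivariate Berry--Esseen bound of Sweeting (1977), the limit theorem of Shergin (1993) for finitely dependent variables, and the de-Poissonization lemma of Beirlant and Mason. Later work on related statistics also uses Poissonization; see Chang, Lee, and Whang (2015), Lee, Song, and Whang (2018), and Owusu (2026). We know of no earlier proof of the theorem of LSW that avoids it.

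Conditioning on the design is a familiar idea in regression. The closest precedent for our conditional statement is Hall (1984). He showed by martingale methods that the integrated squared error of a kernel regression estimator is, in many cases, asymptotically normal and independent of the $X$-sample. Armstrong (2012) uses a Skorohod embedding given the covariates to study a supremum statistic for conditional moment inequalities. Owusu (2026) compares a centering built from conditional variances with a deterministic one, although he obtains normality by Poissonization.

The individual devices below are also known. Lemma A1 is the leave-one-out argument of Stein (1972), carried out under a conditional expectation. Large blocks separated by thin gaps are due to Bernstein (1927). Writing the variance as an integral over pairs $(x,x+hu)$ follows Gin\'e, Mason, and Zaitsev (2003) and LSW. Our contribution is to show that, after conditioning, these devices suffice. The argument uses $m_j=0$, and it does not replace Poissonization for density estimators, where the $X_i$'s are the only source of randomness.

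\section{The Test Statistic and Its Asymptotic Normality}

\subsection{Description of the Statistic}

Fix $p\in[1,\infty)$ and let $\Lambda_p(v)\equiv\max\{v,0\}^p$. For a kernel $K$, a bandwidth $h=h_n$, and weights $w_j\ge0$, define
\[
\hat g_{jn}(x)\equiv\frac1{nh^d}\sum_{i=1}^nY_{ji}K\Big(\frac{x-X_i}h\Big),\qquad
\Gamma_j(\hat g_{jn})\equiv\int_\cX\Lambda_p(\hat g_{jn}(x))w_j(x)\,dx .
\]
Large values of $\sum_j\Gamma_j(\hat g_{jn})$ are evidence against $H_0$. To standardize this sum, let $\kappa\equiv\int K^2(v)\,dv$ and
\begin{gather*}
\rho_{jk}(x)\equiv\kappa\,\E[Y_{ji}Y_{ki}|X_i=x]f(x),\qquad \rho_j^2(x)\equiv\rho_{jj}(x),\\
\rho_{jn}^2(x)\equiv\frac1{h^d}\E\Big[Y_{ji}^2K^2\Big(\frac{x-X_i}h\Big)\Big],\\
t_{jk}(x,u)\equiv\frac{\rho_{jk}(x)}{\rho_j(x)\rho_k(x)}\cdot\frac1\kappa\int K(v)K(v+u)\,dv .
\end{gather*}
With $\Z_1,\Z_2$ independent standard normal variables, put $\lambda\equiv\E\Lambda_p(\Z_1)$ and
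\begin{gather*}
\chi(t)\equiv\Cov\big(\Lambda_p(\sqrt{1-t^2}\,\Z_1+t\Z_2),\Lambda_p(\Z_2)\big),\\
q_{jk,p}(x)\equiv\int_{[-1,1]^d}\chi(t_{jk}(x,u))\,du .
\end{gather*}
The centering and the scale are
\begin{align*}
a_{jn}&\equiv\lambda h^{-d/2}\int_\cX\rho_{jn}^p(x)w_j(x)\,dx,\\
\sigma_n^2&\equiv\sum_{j,k}\int_\cX q_{jk,p}(x)\rho_{jn}^p(x)\rho_{kn}^p(x)w_j(x)w_k(x)\,dx .
\end{align*}
Define $\sigma^2$ like $\sigma_n^2$, with $\rho_j,\rho_k$ in place of $\rho_{jn},\rho_{kn}$.

\subsection{Assumptions and the Main Theorem}

Let $\cS_j\equiv\{x\in\cX:w_j(x)>0\}$, $\cS_j^\varepsilon\equiv\cS_j+[-\varepsilon,\varepsilon]^d$, and $r_{j,s}(x)\equiv\E[|Y_{ji}|^s|X_i=x]f(x)$.
\medskip

\noindent\textsc{Assumption 1:} There is $\varepsilon>0$ such that, for every $j\in\cJ$:

\noindent(i) on $\cS_j^\varepsilon$, the functions $r_{j,2}$ and $r_{j,2p+2}$ are bounded, and $r_{j,2}$ is bounded away from zero;

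\noindent(ii) $0<\int_\cX w_j^s(x)\,dx<\infty$ for $s=1,2$;

\noindent(iii) $\cS_j^\varepsilon\subset\cX$.
\medskip

\noindent\textsc{Assumption 2:} $K$ is bounded and measurable, vanishes outside $[-1/2,1/2]^d$, and integrates to one.
\medskip

\noindent\textsc{Assumption 3:} $\sigma^2>0$.
\medskip

\noindent\textsc{Theorem 1 (LSW):} \textit{Let Assumptions 1--3 hold, let $h\to0$ and $n^{-1/2}h^{-d}\to0$, and let $m_j=0$ almost everywhere on $\cX$ for every $j\in\cJ$. Then}
\[
T_n\equiv\frac1{\sigma_n}\sum_{j=1}^J\big\{n^{p/2}h^{(p-1)d/2}\Gamma_j(\hat g_{jn})-a_{jn}\big\}\overset{d}{\to}N(0,1).
\]

The proof gives the stronger conclusion that, for every bounded Lipschitz function $\varphi$,
\begin{equation}\label{cond}
\E[\varphi(T_n)|X_1,\ldots,X_n]\to\E\varphi(\Z_1)\quad\text{in }L_1 .
\end{equation}
It applies without change to $\Lambda_p(v)=|v|^p$, which is the choice for testing equalities.

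Assumptions 2 and 3 are weaker than their counterparts in LSW. There $K$ is a product of kernels of bounded variation, and the $J\times J$ matrix of the summands of $\sigma^2$ is positive definite. Assumption 1 is that of LSW, except that we list the upper bound on $r_{j,2}$. This bound follows from the other conditions when $f$ is bounded. LSW use it in the proof of their Lemma A4, where $r_{j,s}$ is taken to be bounded for all $s\in[1,2p+2]$. It has to be read as part of their hypothesis, because the theorem is false without it.
\medskip

\noindent\textsc{Example:} Take $d=J=1$, $p=4$, $\cX=[-2,2]$, $w_1=1_{[0,1]}$, and $K=1_{[-1/2,1/2]}$. Let $f(x)$ be proportional to $|x|^{-5/8}1_{[-2,0)}(x)+1_{[0,2]}(x)$, and let $Y_{1i}=\pm f(X_i)^{-1/10}$ with an independent fair sign. On $\cX$ we have $r_{1,10}=1$ and $r_{1,2}=f^{4/5}$, and $q_{11,4}$ is a positive constant. So every condition holds except the upper bound on $r_{1,2}$. Now $\rho_{1n}^2(x)$ is the average of $f^{4/5}$ over $[x-h/2,x+h/2]$. It equals a fixed constant on $[h/2,1]$, is $O(h^{-1/2})$ on $[0,h/2]$, and is of exact order $h^{-1/2}$ on $[0,h/4]$. Hence $a_{1n}=O(h^{-1/2})$ and $\sigma_n^2\ge c/h$ for some $c>0$. Thus $T_n\ge-a_{1n}/\sigma_n$ is bounded below by a constant and cannot converge to $N(0,1)$.

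\section{Proofs}

\subsection{A Roadmap}

Write $\EX$, $\Var_X$ and $\Cov_X$ for moments given the design $(X_1,X_2,\ldots)$. They are computed under the product of the conditional laws of $Y_i$ given $X_i$. We split $\sigma_nT_n$ into its conditional mean and a conditionally centered integral.
\medskip

\noindent\textit{Step 1:} The conditional mean is $O_P(n^{-1/2}h^{-d})$ by Lemma A1. This is the only step that needs more of the bandwidth than $h\to0$ and $nh^d\to\infty$.
\medskip

\noindent\textit{Step 2:} The conditional variance tends to $\sigma^2$ by Lemma A3. This comes from Lyapunov's theorem, whose conditional form is recorded in Lemma A2.
\medskip

\noindent\textit{Step 3:} After thin gaps are removed from the domain, the centered integral is a sum of small, conditionally independent terms. A second use of Lemma A2 finishes the proof.
\medskip

Besides Lyapunov's theorem and the continuity of translation in $L_2(\R^d)$, we use two textbook results. The first is the inequality of Rosenthal (1970): for independent centered $V_i$ and $s\ge2$,
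\[
\E\Big|\sum_iV_i\Big|^s\le C_s\Big\{\Big(\sum_i\E V_i^2\Big)^{s/2}+\sum_i\E|V_i|^s\Big\}.
\]
The second is Lebesgue's differentiation theorem. Almost every $x$ is a Lebesgue point of a given bounded measurable function $\mu$, and at such a point $\int\mu(x-hv)H(v)\,dv\to\mu(x)\int H(v)\,dv$ for every bounded measurable $H$ with compact support.

\subsection{Three Lemmas and the Proof of Theorem 1}

The conditions of Theorem 1 are in force throughout. Constants $c,C>0$ do not depend on $n$, or on the points and sets under consideration. For a random variable $V$, let $\|V\|_s\equiv(\E|V|^s)^{1/s}$. Put $\tau\equiv(nh^d)^{-1/2}$, which tends to zero, and take $n$ so large that $\tau\le1$ and $h<\varepsilon$. Set $w_j=0$ outside $\cX$, and write $w\equiv\sum_jw_j$, $\cS\equiv\bigcup_j\cS_j$, and $\Lambda\equiv\Lambda_p$.

Let $U_j\equiv\cS_j+(-\varepsilon,\varepsilon)^d$. Jensen's inequality gives $r_{j,2}^{p+1}\le r_{j,2p+2}f^p$, so $f\ge c$ on $U_j$. Thus each $U_j$ has finite volume, which forces $\cS$ to be bounded. Replacing $Y_{ji}$ by $Y_{ji}1\{X_i\in U_j\}$ changes neither $T_n$ nor $\sigma^2$. We may therefore assume that $\EX Y_{ji}=0$ almost surely, and that $r_{j,s}\le r_{j,2}+r_{j,2p+2}\le C$ on all of $\R^d$ for $2\le s\le2p+2$.

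Define
\[
\Delta_{ji}(x)\equiv\tau Y_{ji}K\Big(\frac{x-X_i}h\Big),\qquad
\xi_j(x)\equiv\sum_{i=1}^n\Delta_{ji}(x)=\sqrt{nh^d}\,\hat g_{jn}(x).
\]
For all $x\in\R^d$ and $2\le s\le2p+2$,
\begin{equation}\label{mom1}
n\E|\Delta_{j1}(x)|^s=\tau^{s-2}\int r_{j,s}(x-hv)|K(v)|^s\,dv\le C\tau^{s-2}.
\end{equation}
For $s=2$ the left side is $\rho_{jn}^2(x)$, so $c\le\rho_{jn}\le C$ on $\cS_j$. By Rosenthal's inequality,
\begin{equation}\label{mom2}
\|\xi_j(x)\|_{2p+2}\le C\quad\text{for all }x\in\R^d,
\end{equation}
and the same bound holds if one summand of $\xi_j(x)$ is left out.

The first lemma compares the conditional mean directly with the deterministic centering.
\medskip

\noindent\textsc{Lemma A1:} \textit{For all $j\in\cJ$ and $x\in\cS_j$,}
\[
\big\|\EX\Lambda(\xi_j(x))-\lambda\rho_{jn}^p(x)\big\|_1\le C\tau .
\]

\noindent\textsc{Proof:} Stein's equation $v\psi(v)-\psi'(v)=\Lambda(v)-\lambda$ is solved by
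\begin{align*}
\psi(v)&\equiv e^{v^2/2}\int_v^{\pm\infty}\{\Lambda(y)-\lambda\}e^{-y^2/2}\,dy\\
&=\int_0^{\pm\infty}\{\Lambda(v+t)-\lambda\}e^{-vt-t^2/2}\,dt .
\end{align*}
Both signs give the same function, by the definition of $\lambda$. Differentiating the last integral,
\[
\psi'(v)=\int_0^{\pm\infty}\big[\Lambda'(v+t)-t\{\Lambda(v+t)-\lambda\}\big]e^{-vt-t^2/2}\,dt .
\]
Choose the sign so that $vt\ge0$. Then $e^{-vt}\le1$ and $vte^{-vt}\le1$. Since $|\Lambda'(y)|\le p|y|^{p-1}$, each of $|\psi(v)|$, $|\psi'(v)|$ and $|v\psi'(v)|$ is at most $C(1+|v|)^p$. By Stein's equation, $\psi'$ is locally Lipschitz and $\psi''=\psi+v\psi'-\Lambda'$ for $v\ne0$. Hence
\begin{equation}\label{psi}
|\psi'(v)|+|\psi''(v)|\le C(1+|v|)^p,\qquad v\neq0 .
\end{equation}

Let $\eta_i\equiv\Delta_{ji}(x)/\rho_{jn}(x)$, $W\equiv\sum_i\eta_i$, and $W_i\equiv W-\eta_i$. Given the design, $\eta_i$ is centered and independent of $W_i$, so $\EX[\eta_i\psi(W_i)]=0$. Stein's equation therefore gives
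\begin{align*}
\EX\Lambda(W)-\lambda
&=\EX\Big[\Big(\sum_i\eta_i^2-1\Big)\psi'(W)\Big]\\
&\quad+\sum_i\EX\big[\eta_i\{\psi(W)-\psi(W_i)-\eta_i\psi'(W)\}\big].
\end{align*}
By Taylor's formula and \eqref{psi}, the expression in braces is at most $C\eta_i^2(1+|\eta_i|)^p(1+|W_i|)^p$ in absolute value. Now take absolute values and unconditional expectations. Unconditionally the $\eta_i$ are i.i.d.\ with $n\E\eta_1^2=1$, so
\begin{align*}
\|\EX\Lambda(W)-\lambda\|_1
&\le(n\E\eta_1^4)^{1/2}\|\psi'(W)\|_2\\
&\quad+Cn\E\big[|\eta_1|^3+|\eta_1|^{p+3}\big]\,\E(1+|W_1|)^p .
\end{align*}
Since $4\le p+3\le2p+2$, the right side is at most $C\tau$ by \eqref{mom1}--\eqref{psi}. Multiplying by $\rho_{jn}^p(x)\le C$ gives the claim. $\blacksquare$
\medskip

The next lemma is Lyapunov's theorem, applied given the design.
\medskip

\noindent\textsc{Lemma A2:} \textit{Let $V_n=\sum_lV_{nl}$ be finite sums of random vectors of a fixed dimension, whose terms are independent and centered given the design. Suppose that $\Var_X(V_n)$ converges in probability to a constant, possibly singular, matrix $\Omega$, and that $\sum_l\E|V_{nl}|^s\to0$ for some $s>2$. Let $G\sim N(0,\Omega)$. Then $\EX\varphi(V_n)\to\E\varphi(G)$ in $L_1$ for every continuous $\varphi$ such that the sequence $\varphi(V_n)$ is uniformly integrable.}
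\medskip

\noindent\textsc{Proof:} Every subsequence has a further subsequence along which $\Var_X(V_n)\to\Omega$ and $\sum_l\EX|V_{nl}|^s\to0$ almost surely. Along it, for almost every design and every vector $a$, the conditional law of $a'V_n$ tends to $N(0,a'\Omega a)$. This is Lyapunov's theorem if $a'\Omega a>0$, and Chebyshev's inequality otherwise. The Cram\'er--Wold device and bounded convergence give the claim for bounded $\varphi$. For general $\varphi$, truncate at $\pm M$. As $M\to\infty$, the $L_1$ error in $\varphi(V_n)$ vanishes uniformly in $n$ by uniform integrability, and then so does the error in $\varphi(G)$ by Fatou's lemma. $\blacksquare$
\medskip

We turn to the centered part of the statistic. For a measurable set $A\subset\R^d$, define
\begin{gather*}
\zeta(x)\equiv\sum_j\{\Lambda(\xi_j(x))-\EX\Lambda(\xi_j(x))\}w_j(x),\\
D_n(A)\equiv h^{-d/2}\int_A\zeta(x)\,dx .
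\end{gather*}
Let $\nu\equiv2+2/p$. By \eqref{mom2},
\begin{equation}\label{mom3}
\|\zeta(x)\|_\nu\le Cw(x).
\end{equation}
Given the design, $\zeta(x)$ is centered and depends only on those $Y_i$ with $|X_i-x|_\infty\le h/2$. This yields the property on which the proof rests:
\begin{itemize}
\item[(I)] If points from different sets among $A_1,A_2,\ldots$ are always more than $h$ apart in the maximum norm, then the restrictions of $\zeta$ to these sets are independent given the design.
\end{itemize}
\medskip

\noindent\textsc{Lemma A3:} (i) \textit{For every measurable $A$, $\E D_n(A)^2\le C\int_Aw^2(x)\,dx$.}

\noindent(ii) \textit{$\EX D_n(\R^d)^2\to\sigma^2$ in $L_1$, and $\sigma_n^2\to\sigma^2$.}
\medskip

\noindent\textsc{Proof:} By (I), $\EX[\zeta(x)\zeta(z)]=0$ unless $z=x+hu$ with $u\in[-1,1]^d$. Hence
\begin{equation}\label{var}
\EX D_n(A)^2=\int_{[-1,1]^d}\int_A1_A(x+hu)\,\EX[\zeta(x)\zeta(x+hu)]\,dx\,du .
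\end{equation}
By \eqref{mom3}, $\E|\zeta(x)\zeta(x+hu)|\le Cw(x)w(x+hu)$. The Cauchy--Schwarz inequality in $x$ now gives (i).

For (ii), let $\gamma_{jk,n}(x,u)\equiv\Cov_X(\Lambda(\xi_j(x)),\Lambda(\xi_k(x+hu)))$. By \eqref{mom2}, $\|\gamma_{jk,n}(x,u)\|_{\nu/2}\le C$. When $A=\R^d$, the integrand in \eqref{var} is $\sum_{j,k}\gamma_{jk,n}(x,u)w_j(x)w_k(x+hu)$. By continuity of translation in $L_2(\R^d)$, $\int w_j(x)|w_k(x+hu)-w_k(x)|\,dx\to0$ uniformly in $u\in[-1,1]^d$. So, up to an error that vanishes in $L_1$, $\EX D_n(\R^d)^2$ equals
\begin{equation}\label{var2}
\sum_{j,k}\int_{[-1,1]^d}\int_{\cS_j\cap\cS_k}\gamma_{jk,n}(x,u)w_j(x)w_k(x)\,dx\,du .
\end{equation}

Fix $j,k,u$, and a point $x\in\cS_j\cap\cS_k$ that is a Lebesgue point of $\rho_{jj}$, $\rho_{jk}$ and $\rho_{kk}$. Put $V_n\equiv(\xi_j(x),\xi_k(x+hu))'$. For $a,b\in\{0,u\}$,
\begin{equation}\label{leb}
\begin{split}
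\E[\xi_j(x+ha)\xi_k(x+hb)]&=\frac1\kappa\int\rho_{jk}(x-hv)K(v+a)K(v+b)\,dv\\
&\to\frac{\rho_{jk}(x)}\kappa\int K(v+a)K(v+b)\,dv,
\end{split}
\end{equation}
and likewise for the index pairs $(j,j)$ and $(k,k)$. Thus $\Var(V_n)$ tends to the matrix $\Omega$ with variances $\rho_j^2(x)$, $\rho_k^2(x)$ and correlation $t_{jk}(x,u)$.

The matrix $\Var_X(V_n)$ has mean $\Var(V_n)$. Each of its entries is a sum of $n$ i.i.d.\ terms such as $\E[\Delta_{ji}(x)\Delta_{ki}(x+hu)|X_i]$, and so has variance at most $C\tau^2$, by \eqref{mom1} with $s=4$. Hence $\Var_X(V_n)\to\Omega$ in probability. The same case of \eqref{mom1} gives the moment condition of Lemma A2 with $s=4$.

Apply that lemma to the functions $\Lambda(v_1)$, $\Lambda(v_2)$ and $\Lambda(v_1)\Lambda(v_2)$, for which \eqref{mom2} supplies uniform integrability. Since $\Lambda$ is positively homogeneous of degree $p$, we obtain
\[
\gamma_{jk,n}(x,u)\to\rho_j^p(x)\rho_k^p(x)\chi(t_{jk}(x,u))
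\]
in probability. The convergence also holds in $L_1$, because the left side is bounded in $L_{\nu/2}$ and $\nu/2>1$. The $L_1$ distance between the two sides is bounded uniformly in $(x,u)$, and $w_jw_k$ is integrable. By dominated convergence, \eqref{var2} tends to $\sigma^2$ in $L_1$.

Finally, \eqref{leb} with $j=k$ and $a=b=0$ shows that $\rho_{jn}\to\rho_j$ almost everywhere on $\cS_j$. As $\rho_{jn}$ and $q_{jk,p}$ are bounded, dominated convergence gives $\sigma_n^2\to\sigma^2$. $\blacksquare$
\medskip

\noindent\textsc{Proof of Theorem 1:} Since $n^{p/2}h^{(p-1)d/2}\Lambda(\hat g_{jn})=h^{-d/2}\Lambda(\xi_j)$,
\[
\sigma_nT_n-D_n(\R^d)=h^{-d/2}\sum_j\int\{\EX\Lambda(\xi_j(x))-\lambda\rho_{jn}^p(x)\}w_j(x)\,dx .
\]
Lemma A1 therefore gives
\begin{equation}\label{center}
\|\sigma_nT_n-D_n(\R^d)\|_1\le Ch^{-d/2}\tau=Cn^{-1/2}h^{-d}\to0 .
\end{equation}

Let $\delta_n\equiv\sup_z\int_{z+[0,h]^d}w^2(x)\,dx$, which tends to zero because $w^2$ is integrable. Choose integers $\ell=\ell_n\to\infty$ so slowly that $\ell h\to0$ and $\ell^{d(p+2)}\delta_n\to0$. Consider the open cubes $(\ell+1)h\mathbf i+(0,\ell h)^d$, where $\mathbf i$ runs over the integer vectors. Let $\mathcal Q_n$ be the finite family of those that meet $\cS$, and let $B_n$ be their union. By (I), the terms of
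\[
D_n(B_n)=\sum_{Q\in\mathcal Q_n}D_n(Q)
\]
are independent and centered given the design. We check the two conditions of Lemma A2.

Since $\cS$ is bounded, $\cS\setminus B_n$ is covered by $O(1/(\ell h))$ slabs of width $h$ and has volume $O(1/\ell)$. By Lemma A3(i),
\begin{equation}\label{gaps}
\|D_n(\R^d)-D_n(B_n)\|_2^2\le C\int_{\cS\setminus B_n}w^2(x)\,dx\to0 .
\end{equation}
Lemma A3(ii) and the conditional Minkowski inequality then give $\Var_X(D_n(B_n))\to\sigma^2$ in probability.

Next, by \eqref{mom3} and the Minkowski and Cauchy--Schwarz inequalities,
\[
\|D_n(Q)\|_\nu\le Ch^{-d/2}\int_Qw(x)\,dx\le C\Big(\ell^d\int_Qw^2(x)\,dx\Big)^{1/2}.
\]
As $\nu/2=1+1/p$ and $\int_Qw^2(x)\,dx\le\ell^d\delta_n$, it follows that
\[
\sum_{Q\in\mathcal Q_n}\E|D_n(Q)|^\nu\le C\big(\ell^{d(p+2)}\delta_n\big)^{1/p}\int w^2(x)\,dx\to0 .
\]

Lemma A2 now shows that $\EX\varphi(D_n(B_n)/\sigma)\to\E\varphi(\Z_1)$ in $L_1$ for every bounded continuous $\varphi$. By \eqref{center}, \eqref{gaps}, and $\sigma_n\to\sigma>0$, the difference $T_n-D_n(B_n)/\sigma$ tends to zero in probability. This proves \eqref{cond}, and taking expectations gives $T_n\overset{d}{\to}N(0,1)$. $\blacksquare$

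\end{document}
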